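\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,stmaryrd,hyperref}

\newcommand{\SN}{\mathcal{SN}}
\newcommand{\NA}{\mathcal{NA}}
\newcommand{\Nul}{\mathcal{N}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqT}{\preceq_{\mathrm T}}
\newcommand{\nleqT}{\npreceq_{\mathrm T}}
\newcommand{\eqT}{\cong_{\mathrm T}}
\newcommand{\DS}{\mathbf{DS}}
\newcommand{\supcof}{\mathrm{supcof}}
\newcommand{\minadd}{\mathrm{minadd}}
\newcommand{\Fin}{\mathrm{Fin}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
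\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{mainlemma}[equation]{Main Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{fact}[equation]{Fact}
\newtheorem{question}[equation]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}

\title[The cofinality of $\SN$ can be $\aleph_1$]{The cofinality of the strong measure zero ideal can be $\aleph_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the ideal $\SN$ of strong measure zero sets consistently has cofinality $\aleph_1$, which answers a question of Yorioka. For each uncountable regular $\kappa$ we construct a Maharam algebra forcing that the reals are an increasing union of $\kappa$ null-additive sets. In the extension, $\cof(\SN)=\kappa$ exactly when $\kappa$ is not Tukey below $\omega^\omega$, for example when $\kappa<\bb$.

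We also remove two hypotheses from the lower bound for $\cof(\SN)$ of Cardona and Mej\'ia, leaving a weaker one that cannot be dropped, and we prove that their principle $\DS(\dd)$ holds in ZFC. Finally, we force $\cof(\SN)<\non(\Nul)$. Hence none of $\bb$, $\dd$, $\supcof$, $\non(\Nul)$ and $\cof(\Nul)$ is provably a lower bound of $\cof(\SN)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies how small the cofinality of the $\sigma$-ideal $\SN$ of strong measure zero sets can be. It strengthens results of Cardona and Mej\'ia~\cite{CM} and answers questions from~\cite{Yor,CM}. We begin by fixing terminology.

\begin{notation}\
\begin{enumerate}[label=(\arabic*)]
\item ``Almost all'' means all but finitely many, and $\exists^\infty$ means ``for infinitely many''. We order $\omega^\omega$ by eventual domination $\leq^*$, with bounding number $\bb$ and dominating number $\dd$. For regular $\lambda$, we order $\lambda^\lambda$ pointwise. Its cofinality is $\dd_\lambda$, and $\dd_\lambda>\lambda$.
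\item $\Nul$ is the null ideal of $2^\omega$. A set $X\subseteq2^\omega$ is \emph{null-additive} if $X+N\in\Nul$ for all $N\in\Nul$, and $\NA$ is the ideal of these sets. The symbols $\add$, $\cov$, $\non$ and $\cof$ have their usual meaning.
\item For $\sigma\in(2^{<\omega})^\omega$, let $[\sigma]_\infty:=\{x\in2^\omega:\exists^\infty i\ \sigma(i)\subseteq x\}$.
\item For directed preorders, $P\leqT Q$ means that there are $\Psi_-\colon P\to Q$ and $\Psi_+\colon Q\to P$ such that $\Psi_-(p)\leq q$ implies $p\leq\Psi_+(q)$. Tukey equivalence is denoted by $\eqT$.
\end{enumerate}
\end{notation}

For regular $\kappa$, the relation $\kappa\leqT\omega^\omega$ says that there is a sequence $\la g_\zeta:\zeta<\kappa\ra$ in $\omega^\omega$ such that each function bounds fewer than $\kappa$ of its terms. It holds for $\kappa=\bb$ and for $\kappa=\cf(\dd)$, and it implies $\bb\leq\kappa\leq\dd$.

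\begin{definition}
A set $X\subseteq2^\omega$ has \emph{strong measure zero} if for every $f\in\omega^\omega$ there is $\sigma\in(2^{<\omega})^\omega$ such that $|\sigma(i)|\geq f(i)$ for all $i$ and each $x\in X$ extends some $\sigma(i)$.
\end{definition}

It is equivalent to require that $|\sigma(i)|\geq f(i)$ for almost all $i$ and $X\subseteq[\sigma]_\infty$.

For increasing $f$, the \emph{Yorioka ideal} $\Ic_f$ is generated by the sets $[\sigma]_\infty$ such that, for each $k$, $|\sigma(i)|\geq f(i^k)$ for almost all $i$. These $\sigma$-ideals decrease as $f$ grows, and their intersection is $\SN$. Put $\minadd:=\min_f\add(\Ic_f)$ and $\supcof:=\sup_f\cof(\Ic_f)$. It is known that $\dd\leq\supcof\leq\cof(\Nul)$ (see~\cite[Sec.~1]{CM}).

Yorioka~\cite{Yor} proved that $\minadd=\supcof=\lambda$ implies $\cof(\SN)=\dd_\lambda$. This was generalized by Cardona~\cite{Car} and then by Cardona and Mej\'ia. They introduced the following principle, for an ordinal $\delta$.
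\begin{quote}
$\DS(\delta)$: there are a dominating family $\la f_\alpha:\alpha<\delta\ra$ of increasing functions and sets $A_\alpha\in\Ic_{f_\alpha}$ such that $\bigcap_{\xi<\alpha}A_\xi\notin\Ic_{f_\alpha}$ for all $\alpha<\delta$.
\end{quote}

\begin{theorem}[{\cite[Thms.~A and~D]{CM}}]\label{old}\
\begin{enumerate}[label=\rm(\alph*)]
\item $\cof(\SN)\leq\cov\big(([\supcof]^{<\minadd})^\dd\big)$.
\item Assume $\DS(\delta)$, $\non(\SN)=\supcof$ and $\lambda:=\cf(\delta)=\cf(\non(\SN))$. Then $\lambda^\lambda\leqT\SN$ and $\non(\SN)<\cof(\SN)$.
\end{enumerate}
\end{theorem}

The four cardinal characteristics of $\SN$ were later separated in~\cite{BCM}, and the bound in~(a) was extended to other ideals (see~\cite[Thm.~2.7]{CMR}). That bound is never below $\dd$. For the larger ideal of universally null sets, Goto~\cite{Goto} showed that the cofinality is at least $2^{\aleph_0}$. To our knowledge, two basic problems about $\SN$ remained open.
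\begin{itemize}
\item Does ZFC prove $\aleph_1<\cof(\SN)$? This is due to Yorioka; see~\cite[Q.~7.7]{CM}.
\item Which of $\bb$, $\dd$, $\supcof$, $\non(\Nul)$ and $\cof(\Nul)$ are lower bounds of $\cof(\SN)$? This is~\cite[Q.~7.6]{CM}.
\end{itemize}
Our main result answers the first problem negatively and excludes four of the five candidates in the second.

\begin{mainthm}[Theorem~\ref{main}]\label{A}
For every uncountable regular $\kappa$ there is a ccc $\omega^\omega$-bounding forcing $\Bb_\kappa$ that preserves $\bb$ and $\dd$ and forces
\[\add(\SN)=\cov(\SN)=\non(\SN)=\kappa.\]
If $\kappa\nleqT\omega^\omega$, it forces $\SN\eqT\kappa$. Otherwise it forces $\dd_\kappa\leq\cof(\SN)$. In particular, if $\bb>\aleph_1$ then $\Bb_{\omega_1}$ forces $\cof(\SN)=\aleph_1<\bb$.
\end{mainthm}

The proof uses two ZFC results, which correspond to the two parts of Theorem~\ref{old}.

\begin{mainthm}[Theorem~\ref{upper}]\label{B}
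If $\cov(\NA)<\bb$ then $\cof(\SN)\leq\cov(\NA)$.
\end{mainthm}

\begin{mainthm}[Theorem~\ref{lower}]\label{C}
Let $\lambda:=\cf(\non(\SN))$. If $\lambda\leqT\omega^\omega$, then $\lambda^\lambda\leqT\SN$ and $\non(\SN)<\cof(\SN)$.
\end{mainthm}

Since $\DS(\delta)$ implies $\cf(\delta)\leqT\omega^\omega$, Theorem~\ref{C} contains Theorem~\ref{old}(b). It also shows that $\non(\SN)=\supcof$ is not needed there, answering~\cite[Q.~7.5]{CM}. The remaining hypothesis is sharp: for \emph{every} uncountable regular $\lambda\nleqT\omega^\omega$, the forcing $\Bb_\lambda$ makes $\non(\SN)=\lambda$ and both conclusions false. We also prove $\DS(\dd)$ in ZFC (Proposition~\ref{DS}), answering~\cite[Q.~7.1 and~7.2]{CM}.

The fifth candidate is excluded in a different model.

\begin{mainthm}[Theorem~\ref{nonN}]\label{D}
It is consistent that $\cof(\SN)=\aleph_2<\non(\Nul)$.
\end{mainthm}

For Theorem~\ref{A} we make the earlier reals null-additive $\kappa$ times in succession, without adding unbounded reals. Goldstern, Judah and Shelah~\cite{GJS} made the ground model reals strong measure zero by a bounding countable support iteration. That method is not available here, since $\omega_1$ further steps of such an iteration would collapse the continuum, and finite supports would add Cohen reals.

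Instead we build one exhaustive submeasure on a product of finite sets indexed by $\kappa$. The construction comes from the work on Maharam's problem. Thin sets and the selection of their holes are due to Roberts~\cite{Rob}, and holes that are large for a submeasure are due to Farah~\cite{Far}. From Talagrand's solution~\cite{Tal} we take the hierarchy of weighted thin sets, the downward induction over it, and the choice of a hole by averaging. The new ingredient is that a thin set may start at any node of the product tree and is paid for only along branches through that node. This gives a Fubini inequality, which lets us prove exhaustivity by transfinite induction. No theorem from these three papers is assumed.

\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:fin} contains the finite combinatorics, and Section~\ref{sec:mah} constructs $\Bb_\kappa$. The ZFC bounds and Theorem~\ref{A} are proved in Section~\ref{sec:bounds}, and Theorem~\ref{D} in Section~\ref{sec:FS}. Section~\ref{sec:Q} discusses what is left open.

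\section{Submeasures on finite products}\label{sec:fin}

A \emph{submeasure} on a Boolean algebra is a monotone subadditive function into $[0,\infty)$ that vanishes at $0$. It is \emph{exhaustive} if it tends to $0$ along every disjoint sequence.

Fix a finite non-empty set $T_\alpha$ for each ordinal $\alpha$. For a finite set $F$ of ordinals, let $T_F:=\prod_{\alpha\in F}T_\alpha$. A \emph{node} of $F$ is a member of $T_I$ for some initial segment $I$ of $F$, possibly $\emptyset$ or $F$. An \emph{interval} of $F$ is a convex subset of $F$. We write $I<J$ if all members of $I$ are below all members of $J$. For a non-empty interval $J$, let $F_{<J}$ be the set of members of $F$ below $J$.

For $k\geq1$ put $\eps_k:=2^{-k}$. Starting with $c_1:=1$, define integers
\begin{gather*}
B_k:=5c_k/\eps_k+1,\qquad D_k:=8B_k,\qquad M_k:=2D_k^2c_k/\eps_k,\\
C_k:=(B_k+1)M_kc_k,\qquad c_{k+1}:=D_kc_k.
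\end{gather*}
These five sequences of integers are strictly increasing.

\begin{definition}\label{trap}
We define $\nu_F\colon\mathcal P(T_F)\to[0,1]$ by recursion on $|F|$. A \emph{trap} $e$ on $F$ consists of:
\begin{enumerate}[label=(\roman*)]
\item a node $s_e$, its \emph{root}, and an integer $k\geq1$, its \emph{class};
\item non-empty intervals $J_1<\dots<J_{n_e}$ of $F$, disjoint from $\dom s_e$, where $n_e\geq2$;
\item for each $i$ and each node $t\supseteq s_e$ with domain $F_{<J_i}$, a \emph{hole} $H_i(t)\subseteq T_{J_i}$ with $\nu_{J_i}(H_i(t))>\eps_k$.
\end{enumerate}
As $n_e\geq2$, each $J_i$ is smaller than $F$, so $\nu_{J_i}$ is already defined. The \emph{weight} of $e$ is
\[w(e):=\eps_k+C_k/n_e.\]
A node $u\supseteq s_e$ \emph{has entered a hole of $e$} if $J_i\subseteq\dom u$ and $u\rs J_i\in H_i(u\rs F_{<J_i})$ for some $i$. The trap $e$ \emph{catches} $z\in T_F$ if $s_e\subseteq z$ and $z$ has entered no hole of $e$.

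A finite family $\Fc$ of traps \emph{covers} $A\subseteq T_F$ if each point of $A$ is caught by a member of $\Fc$. Its \emph{cost} is
\[\|\Fc\|:=\max_{z\in T_F}\sum\{w(e):e\in\Fc,\ s_e\subseteq z\}.\]
Finally, $\nu_F(A):=\min\big(\{1\}\cup\{\|\Fc\|:\Fc\text{ covers }A\}\big)$.
\end{definition}

The minimum exists because only finitely many traps on $F$ have weight at most $1$. If $|F|\leq1$ there are no traps, so every non-empty set has value $1$.

\begin{lemma}\label{basic}
$\nu_F$ is a submeasure. If $F=I\cup J$ with $I<J$, then:
\begin{enumerate}[label=\rm(\alph*)]
\item $\nu_F(A\times T_J)\leq\nu_I(A)$ for $A\subseteq T_I$.
\item $\nu_F(A)\leq\max_{s\in T_I}\nu_J(A_s)$ for $A\subseteq T_F$, where $A_s:=\{y\in T_J:s\cup y\in A\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Subadditivity follows by taking unions of families. For (a), a trap on $I$ is also a trap on $F$. For (b), we may assume that the maximum is less than $1$. Choose an optimal family $\Fc_s$ covering each $A_s$, and turn its members into traps on $F$ by putting $s$ in front of their roots. The union of these families covers $A$. Along $z\in T_F$, only the traps from $\Fc_{z\rs I}$ contribute to the cost.
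\end{proof}

To show that $\nu_F$ is non-trivial, we need to restrict traps to subintervals. Let $u$ be a node of $F$ and let $R$ be an interval that begins right after $\dom u$. Let $e$ be a trap and $1\leq d<n_e$. Suppose that $s_e$ is comparable with $u$, and that $R$ contains at least $n_e/d$ intervals of $e$. In this situation we define a trap $e[u,R,d]$ on $R$. Its root is $s_e\rs R$ and its class is that of $e$. Its intervals are the first $\lceil n_e/d\rceil$ intervals of $e$ contained in $R$, and its holes are given by $t\mapsto H_i(u\cup t)$.

\begin{lemma}\label{restr}
Assume that $e[u,R,d]$ is defined, and let $y\in T_R$.
\begin{enumerate}[label=\rm(\alph*)]
\item $e[u,R,d]$ has weight at most $d\cdot w(e)$. Its root is contained in $y$ iff $s_e\subseteq u\cup y$.
\item Suppose that $e[u,R,d]$ does not catch $y$. Let $R'$ be an initial segment of $R$ containing at least $n_e/d$ intervals of $e$. Then $e$ catches no $z\in T_F$ that extends $u\cup(y\rs R')$.
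\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate. In (b), $R'$ contains all intervals of $e[u,R,d]$, and $\dom s_e$ lies below them. So if $e$ caught $z$, then $e[u,R,d]$ would catch $y$.
\end{proof}

\begin{mainlemma}\label{nontriv}
$\nu_F(T_F)=1$ for every finite $F$.
\end{mainlemma}
\begin{proof}
Fix $L<\omega$. We prove the following by downward induction on $k\geq1$.
\begin{quote}
$(*)_k$\quad If $|F|\leq L$ and $\Fc$ is a family of traps on $F$, all of class at least $k$, with $\|\Fc\|\leq c_k$, then $\Fc$ does not cover $T_F$.
\end{quote}
The lemma follows from $(*)_1$. If $e$ belongs to such a family and has class $r$, then $C_r/n_e\leq c_k$. Hence
\begin{equation}\label{many}
n_e\geq C_k/c_k=(B_k+1)M_k.
\end{equation}
For large $k$ this exceeds $L$, so $\Fc$ is empty and $(*)_k$ holds.

Now assume $(*)_{k+1}$ and let $F$ and $\Fc$ be as in $(*)_k$. Write $\eps,c,B,D,M$ for $\eps_k,c_k,B_k,D_k,M_k$. By~\eqref{many}, $n_e>D=8B$ for all $e\in\Fc$. Call $e\in\Fc$ \emph{low} if it has class $k$, and \emph{high} otherwise. Low traps have weight greater than $\eps$. A low trap $e$ is \emph{pending} at a node $u$ if $s_e\subseteq u$ and $u$ has entered no hole of $e$. An interval \emph{remains} at $u$ if it is disjoint from $\dom u$. For nodes $u\subseteq v$, put
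\[w(u,v):=\sum\{w(e):e\in\Fc,\ u\subsetneq s_e\subseteq v\}.\]

We construct nodes $\emptyset=u_0\subsetneq u_1\subsetneq\cdots$, stopping when we reach a member of $T_F$. In each stage we head for a hole of one pending trap, and we give up the attempt if too much new weight appears on the way. We will check that
\begin{equation}\label{room}
\text{each trap pending at $u_j$ has at least $M$ intervals remaining at $u_j$.}
\end{equation}
Given $u:=u_j\notin T_F$ satisfying~\eqref{room}, stage $j$ has four steps.

\smallskip
\emph{Step 1: choosing two intervals $P$ and $R$.}
If no trap is pending at $u$, let $P:=F\smallsetminus\dom u$ and $R:=\emptyset$. Otherwise choose a pending trap $e^*$ whose $M$-th remaining interval ends first, and let $K_1<\dots<K_M$ be its first $M$ remaining intervals.

Call $e\in\Fc$ \emph{heavy for $K_i$} if $s_e\subseteq u$ and $K_i$ contains at least $n_e/D$ intervals of $e$. A trap is heavy for at most $D$ of the $K_i$, and the traps with $s_e\subseteq u$ have total weight at most $c$. So we can choose $R$ among the $K_i$ such that the traps heavy for $R$ have total weight at most $Dc/M=\eps/(2D)$. Let $P$ be the interval, possibly empty, between $\dom u$ and $R$.

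\smallskip
\emph{Step 2: crossing $P$.}
Consider the traps $e[u,P,D]$, for all high $e\in\Fc$ for which this is defined. By Lemma~\ref{restr}(a), this family has cost at most $Dc=c_{k+1}$. By $(*)_{k+1}$, some $x\in T_P$ is caught by none of them. Put $u':=u\cup x$.

\smallskip
\emph{Step 3: crossing $R$.}
If $R=\emptyset$, put $v:=u'$. Otherwise consider the following traps on $R$:
\begin{enumerate}[label=(\roman*)]
\item $e[u',R,D]$, for each $e$ that is heavy for $R$;
\item $e[u',R,2]$, for each $e\in\Fc$ with $u\subsetneq s_e$ and $w(u,s_e)\leq\eps/4$ for which this is defined.
\end{enumerate}
Family (i) has cost at most $\eps/2$. Along any branch the roots form a chain, so the traps $e$ in (ii) with root on that branch have total weight at most $\eps/4$. Thus family (ii) also has cost at most $\eps/2$. The hole of $e^*$ on $R$ at the node $u'$ has $\nu_R$-value greater than $\eps$. So it contains a point $y$ caught by no trap in (i) or (ii). Put $v:=u'\cup y$.

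\smallskip
\emph{Step 4: stopping.}
If $w(u,v)\leq\eps/4$, put $u_{j+1}:=v$. Otherwise we say that the stage is \emph{interrupted}, and $u_{j+1}$ is the shortest node between $u$ and $v$ with $w(u,u_{j+1})>\eps/4$.

\smallskip
\emph{There are at most $B$ stages.}
The sum of the numbers $w(u_j,u_{j+1})$ is at most $c$, so at most $4c/\eps$ stages are interrupted. In an uninterrupted stage with $R\neq\emptyset$, the node $u_{j+1}$ has entered a hole of $e^*$, so $e^*$ is never pending again. At most $c/\eps$ low traps have their root on a given branch, so there are at most $c/\eps$ such stages. An uninterrupted stage with $R=\emptyset$ is the last one. This count applies to every initial part of the construction.

\smallskip
\emph{Verification of~\eqref{room}.}
Suppose the construction has reached $u_j$ and $e$ is pending there. Let $j_0$ be least with $s_e\subseteq u_{j_0}$. Then $u_{j_0}=s_e$: this is clear if $j_0=0$, and otherwise it follows from Step~4 and $w(e)>\eps/4$. So all intervals of $e$ remain at $u_{j_0}$.

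The trap $e$ is pending at the start of each stage $i$ with $j_0\leq i<j$. By the choice of $e^*$, that stage does not go beyond the end of the $M$-th remaining interval of $e$. So $e$ loses at most $M$ remaining intervals per stage. By~\eqref{many}, at least $n_e-BM\geq M$ of them remain at $u_j$.

\smallskip
Hence the construction ends with some $z\in T_F$. The last argument also applies to $z$, where no interval remains. So nothing is pending at $z$, which means that no low trap catches $z$.

\smallskip
\emph{No high trap catches $z$.}
Let $e$ be high with $s_e\subseteq z$. Denote by $P_j$ and $R_j$ the intervals chosen in stage $j$, and put
\[P_j':=P_j\cap\dom u_{j+1},\qquad R_j':=R_j\cap\dom u_{j+1}.\]
These sets partition $F$ into at most $2B$ intervals, which we call \emph{pieces}. Fewer than $2B\leq n_e/4$ intervals of $e$ fail to lie inside a single piece.

Call a piece $R'_j$ \emph{early} if $s_e\not\subseteq u_j$. An early piece $R_j'$ can contain an interval of $e$ only if $u_j\subsetneq s_e\subsetneq u_{j+1}$. This happens for at most one $j$, and then $w(u_j,s_e)\leq\eps/4$ by Step~4. If that piece contains at least $n_e/2$ intervals of $e$, then $e$ was included in (ii) at stage $j$. In this case $e$ does not catch $z$, by Lemma~\ref{restr}(b).

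Otherwise at least $n_e/4$ intervals of $e$ lie inside pieces that are not early. One such piece contains at least $n_e/(8B)=n_e/D$ of them. If it is $P_j'$, then $e$ was included in Step~2 of stage $j$. If it is $R_j'$, then $s_e\subseteq u_j$, so $e$ is heavy for $R_j$ and was included in (i). In both cases Lemma~\ref{restr}(b) shows that $e$ does not catch $z$. This proves $(*)_k$.
\end{proof}

\section{A Maharam algebra of uncountable length}\label{sec:mah}

Fix an uncountable regular cardinal $\kappa$. For $\alpha=\omega\xi+m$ with $m<\omega$, let $T_\alpha:=2^m$, the set of binary strings of length $m$. Put $\Omega:=\prod_{\alpha<\kappa}T_\alpha$. For $\beta\leq\kappa$, let $\Ac_\beta$ be the algebra of clopen subsets of $\Omega$ that depend only on coordinates below $\beta$.

Let $\mathcal U$ be an ultrafilter on $[\kappa]^{<\omega}$ containing $\{F:\alpha\in F\}$ for every $\alpha<\kappa$. For $A\in\Ac_\kappa$, $z\in\Omega$ and $\alpha<\kappa$, the section $A_{z\rs\alpha}$ depends on finitely many coordinates in $[\alpha,\kappa)$. So it can be viewed as a subset of $T_{F\smallsetminus\alpha}$ for $\mathcal U$-almost all $F$. Define
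\[\nu(A\mid z\rs\alpha):=\lim_{F\to\mathcal U}\nu_{F\smallsetminus\alpha}(A_{z\rs\alpha}),\]
and write $\nu(A)$ when $\alpha=0$. Each $\nu(\,\cdot\mid z\rs\alpha)$ is a submeasure. By Main Lemma~\ref{nontriv}, it gives value $1$ to every set whose section is full. For fixed $A$ and $\alpha$, the value $\nu(A\mid z\rs\alpha)$ depends on only finitely many coordinates of $z$, all below $\alpha$.

\begin{lemma}\label{rules}
Let $k\geq1$ and $n\geq2$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $\alpha<\beta<\kappa$ and $\nu(A\mid z\rs\beta)\leq\eps$ for all $z$, then $\nu(A\mid z\rs\alpha)\leq\eps$ for all $z$.
\item Let $\alpha_0<\dots<\alpha_n<\kappa$. For $j<n$, let $W_j\in\Ac_{\alpha_{j+1}}$ satisfy $\nu(W_j\mid z\rs\alpha_j)>\eps_k$ for all $z$. Then $\nu(\Omega\smallsetminus\bigcup_{j<n}W_j)\leq\eps_k+C_k/n$.
\item Let $\gamma_0<\dots<\gamma_{n-1}<\kappa$, and let $\tau_j\colon\Omega\to T_{\gamma_j}$ depend on finitely many coordinates below $\gamma_j$. Then
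\[\nu(\{z:\forall j<n\ \ z(\gamma_j)\neq\tau_j(z)\})\leq\eps_k+C_k/n.\]
\end{enumerate}
\end{lemma}
\begin{proof}
A clopen set has only finitely many distinct sections at a given ordinal. So (a) follows from Lemma~\ref{basic}(b) by taking limits.

For (b), $\mathcal U$-almost every $F$ contains the $\alpha_j$ and the coordinates on which the $W_j$ depend, and gives each section of $W_j$ at $\alpha_j$ a $\nu_{F\smallsetminus\alpha_j}$-value greater than $\eps_k$. Put $J_j:=F\cap[\alpha_j,\alpha_{j+1})$. By Lemma~\ref{basic}(a), these sections also have $\nu_{J_j}$-value greater than $\eps_k$. So they are the holes of a trap of class $k$ with empty root, and this trap covers the complement of $\bigcup_jW_j$.

For (c), use the trap with empty root, intervals $\{\gamma_j\}$ and holes $\{\tau_j(z)\}$. These singletons have $\nu_{\{\gamma_j\}}$-value $1$.
\end{proof}

\begin{theorem}\label{exh}
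$\nu$ is exhaustive on $\Ac_\kappa$.
\end{theorem}
\begin{proof}
We show by induction on $\beta\leq\kappa$ that $\nu$ is exhaustive on $\Ac_\beta$. The case $\beta=0$ is trivial. Let $\la E_i:i<\omega\ra$ be a disjoint sequence in $\Ac_\beta$.

Suppose $\beta=\alpha+1$. For $a\in T_\alpha$, let $E_i^a$ be the set of points that belong to $E_i$ after their $\alpha$-th coordinate is changed to $a$. For each $a$, the sets $E_i^a$ form a disjoint sequence in $\Ac_\alpha$. Since $E_i\subseteq\bigcup_aE_i^a$ and $T_\alpha$ is finite, $\nu(E_i)\to0$.

Suppose $\beta$ is a limit. Fix $k$, put $\eps:=\eps_k$, and choose $n\geq2$ with $C_k/n\leq\eps$. Let $U_i:=E_0\cup\dots\cup E_i$, and for $\alpha<\beta$ let
\[Q^\alpha_i:=\{z:\nu(U_i\mid z\rs\alpha)>\eps\}\in\Ac_\alpha.\]
These sets increase with $i$. Since $\nu$ is exhaustive on $\Ac_\alpha$, there is $q$ with $\nu(Q^\alpha_i\smallsetminus Q^\alpha_q)\leq\eps/n$ for all $i$. So we can recursively choose $0=\alpha_0<\dots<\alpha_n<\beta$ and $q_0,\dots,q_{n-1}$ such that, with $G_j:=Q^{\alpha_j}_{q_j}$,
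\[\nu(Q^{\alpha_j}_i\smallsetminus G_j)\leq\eps/n\ \text{ for all }i,\qquad\text{and}\qquad U_{q_j}\in\Ac_{\alpha_{j+1}}.\]
The sets $W_j:=U_{q_j}\cup(\Omega\smallsetminus G_j)$ satisfy the hypothesis of Lemma~\ref{rules}(b). Hence $X:=\Omega\smallsetminus\bigcup_{j<n}W_j$ has $\nu(X)\leq2\eps$.

Fix $i>\max_jq_j$, and for $j\leq n$ put $Y_j:=\bigcup_{j\leq l<n}(E_i\smallsetminus Q_i^{\alpha_l})$. As $E_i$ is disjoint from every $U_{q_j}$,
\begin{equation}\label{split}
E_i\subseteq X\cup Y_0\cup\bigcup_{j<n}(Q^{\alpha_j}_i\smallsetminus G_j).
\end{equation}
We show by downward induction on $j$ that $\nu(Y_j\mid z\rs\alpha_j)\leq\eps$ for all $z$. This is clear for $Y_n=\emptyset$. Let $j<n$. If $z\notin Q_i^{\alpha_j}$, the bound follows from $Y_j\subseteq U_i$. If $z\in Q_i^{\alpha_j}$, then $Y_j$ and $Y_{j+1}$ have the same section at $z\rs\alpha_j$, and Lemma~\ref{rules}(a) applies.

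Thus $\nu(Y_0)\leq\eps$, and~\eqref{split} gives $\nu(E_i)\leq4\eps_k$. Since $k$ was arbitrary, $\nu(E_i)\to0$.
\end{proof}

A \emph{Maharam algebra} is a complete Boolean algebra with a strictly positive submeasure that tends to $0$ along decreasing sequences with infimum $0$. We use the following standard facts.

\begin{fact}[{\cite[\S\S392--393]{Fre}}]
Let $\nu$ be an exhaustive submeasure on a Boolean algebra $\Ac$ with $\nu(1)=1$. The completion of $\Ac/\{A:\nu(A)=0\}$ in the metric $\nu(A\mathbin\triangle B)$ is a Maharam algebra. This is witnessed by the continuous extension of $\nu$, which is countably subadditive. Maharam algebras are ccc and weakly distributive, hence $\omega^\omega$-bounding.
\end{fact}

Let $\Bb_\kappa$ be the Maharam algebra obtained in this way from $\Ac_\kappa$ and $\nu$. It adds a point $\dot z$ of $\prod_{\alpha<\kappa}T_\alpha$ such that $\llbracket\dot z\in A\rrbracket$ is the class of $A$, for every $A\in\Ac_\kappa$.

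We also need Shelah's description of $\NA$ (\cite{She}; see~\cite[Thm.~2.9]{CMR} for this form). Let $h\in\omega^\omega$ tend to infinity. Then $X\in\NA$ iff, for every partition $\la I_n:n<\omega\ra$ of $\omega$ into consecutive finite intervals, there are $\varphi(n)\subseteq2^{I_n}$ with $|\varphi(n)|\leq h(n)$ such that each $x\in X$ satisfies $x\rs I_n\in\varphi(n)$ for almost all $n$.

Call $X\subseteq2^\omega$ \emph{$h$-localized} if for every $f\in\omega^\omega$ there are $S(n)\subseteq2^{f(n)}$ with $|S(n)|\leq h(n)$ such that each $x\in X$ satisfies $x\rs f(n)\in S(n)$ for almost all $n$.

\begin{lemma}\label{NA}
If $X$ is $h$-localized for some $h$, then $X\in\NA$. Every $X\in\NA$ is $h_0$-localized, where $h_0(n):=2^n(n+1)!$.
\end{lemma}
\begin{proof}
For the first statement, we may assume that $h$ tends to infinity. Use $f(n):=\max I_n+1$.

For the second, given $f$, choose a partition with $\max I_n\geq f(n)$ and take $\varphi$ with $|\varphi(i)|\leq i+1$. Let $S(n)$ consist of the strings $t\rs f(n)$, where $t\in2^{I_0\cup\dots\cup I_n}$ satisfies $t\rs I_i\in\varphi(i)$ whenever $i\leq n$ and $\max I_i\geq n$. At most $n$ positions are unconstrained, so $|S(n)|\leq h_0(n)$. Each $x\in X$ satisfies these constraints for almost all $n$.
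\end{proof}

\begin{theorem}\label{filtration}
$\Bb_\kappa$ forces that $2^\omega$ is the union of an increasing sequence $\la R_\xi:\xi<\kappa\ra$ of null-additive sets.
\end{theorem}
\begin{proof}
Call a name $\dot x$ for a member of $2^\omega$ a \emph{$\xi$-name} if every $\llbracket\dot x(i)=1\rrbracket$ lies in the metric closure of the image of $\Ac_{\omega\xi}$. Each element of $\Bb_\kappa$ is the limit of a sequence of clopen sets, and $\cf(\kappa)>\omega$. So every name for a member of $2^\omega$ is a $\xi$-name for some $\xi<\kappa$. Let $R_\xi$ be the set of values of the $\xi$-names. We show that $R_\xi$ is forced to be $h$-localized for $h(n):=2^{n+1}C_{n+1}$.

As $\Bb_\kappa$ is $\omega^\omega$-bounding, it suffices to consider $f$ from the ground model. For each $n$, choose a set $\Gamma_n$ of $h(n)$ ordinals of the form $\omega\xi+m$ with $f(n)\leq m<\omega$. Put
\[\dot S(n):=\{\dot z(\gamma)\rs f(n):\gamma\in\Gamma_n\}.\]
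Let $\dot x$ be a $\xi$-name, $n<\omega$ and $\eta>0$. Approximating the first $f(n)$ bits of $\dot x$, we find $\tau\colon\Omega\to2^{f(n)}$, depending on finitely many coordinates below $\omega\xi$, such that $\nu(\llbracket\dot x\rs f(n)\neq\tau(\dot z)\rrbracket)<\eta$. Apply Lemma~\ref{rules}(c), with $k=n+1$, to the coordinates in $\Gamma_n$ and to $\tau$ padded with zeros. It gives
\[\nu(\llbracket\tau(\dot z)\notin\dot S(n)\rrbracket)\leq\eps_{n+1}+C_{n+1}/h(n)=2^{-n}.\]
Since $\eta$ is arbitrary, $\nu(\llbracket\dot x\rs f(n)\notin\dot S(n)\rrbracket)\leq2^{-n}$. By countable subadditivity and strict positivity, it is forced that $\dot x\rs f(n)\in\dot S(n)$ for almost all $n$.
\end{proof}

\section{Upper and lower bounds in ZFC}\label{sec:bounds}

Fix a recursive homeomorphism $y\mapsto\la y_n:n<\omega\ra$ from $2^\omega$ onto $(2^\omega)^\omega$. For $y\in2^\omega$, $f\in\omega^\omega$ and $R\subseteq2^\omega$, put
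\[[y,f]:=\{x\in2^\omega:\exists^\infty n\ \ x\rs f(n)=y_n\rs f(n)\},\qquad R^*:=\bigcap_{f\in\omega^\omega}\bigcup_{y\in R}[y,f].\]
Then $X\in\SN$ iff for each $f$ there is $y$ with $X\subseteq[y,f]$. Also, $f\leq^*g$ implies $[y,g]\subseteq[y,f]$.

The next lemma merges covers by means of a slalom, a standard device (compare~\cite{Paw}).

\begin{lemma}\label{merge}
For every increasing $g\in\omega^\omega$ there is $f\in\omega^\omega$ with the following property: for each $R\in\NA$ there is $\sigma$ such that $|\sigma(i)|\geq g(i)$ for all $i$ and $\bigcup_{y\in R}[y,f]\subseteq[\sigma]_\infty$. In particular, $R^*\in\SN$ for every $R\in\NA$.
\end{lemma}
\begin{proof}
Let $f(n):=g(h_0(0)+\dots+h_0(n))$. By uniform continuity, $y_n\rs f(n)$ is determined by $y\rs f'(n)$ for some $f'\in\omega^\omega$. Let $R\in\NA$. Lemma~\ref{NA}, applied to $f'$, yields non-empty sets $S(n)\subseteq2^{f(n)}$ with $|S(n)|\leq h_0(n)$ such that each $y\in R$ satisfies $y_n\rs f(n)\in S(n)$ for almost all $n$. Let $\sigma$ list the members of $S(0),S(1),\dots$ in this order.
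\end{proof}

\begin{theorem}\label{upper}
If $\cov(\NA)<\bb$ then $\cof(\SN)\leq\cov(\NA)$.
\end{theorem}
\begin{proof}
Let $2^\omega=\bigcup_{\xi<\kappa}R_\xi$, where $\kappa<\bb$ and $R_\xi\in\NA$. We show that $\{R_\xi^*:\xi<\kappa\}$ is cofinal in $\SN$. Suppose $X\in\SN$ is contained in no $R_\xi^*$. For each $\xi$, choose $f_\xi$ with $X\not\subseteq\bigcup_{y\in R_\xi}[y,f_\xi]$. Let $f$ bound all the $f_\xi$, and take $y$ with $X\subseteq[y,f]$. Then $y\in R_\xi$ for some $\xi$, and $X\subseteq[y,f_\xi]$. This is a contradiction.
\end{proof}

For the lower bounds we use sets concentrated on a countable set, an idea of Rothberger~\cite{Rot}. Let $\Fin\subseteq2^\omega$ be the set of eventually zero sequences. For $x\notin\Fin$, let $p_x\in\omega^\omega$ enumerate $x^{-1}\{1\}$ in increasing order. For $g\in\omega^\omega$, put
\[P_g:=\{x\in2^\omega\smallsetminus\Fin:g\leq p_x\text{ pointwise}\}.\]

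\begin{lemma}\label{Pg}\
\begin{enumerate}[label=\rm(\alph*)]
\item $P_g$ has a subset of size $\non(\SN)$ that is not in $\SN$.
\item For every $G_\delta$ set $U\supseteq\Fin$ there is $g_U\in\omega^\omega$ such that $P_g\subseteq U$ whenever $g\not\leq^*g_U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) $P_g$ contains a homeomorphic copy of $2^\omega$. A homeomorphism between compact metric spaces preserves strong measure zero in both directions.

(b) The set $2^\omega\smallsetminus U$ is $\sigma$-compact and $x\mapsto p_x$ is continuous on it. So some $g_U$ bounds $\{p_x:x\notin U\}$. If $x\in P_g\smallsetminus U$, then $g\leq p_x\leq^*g_U$.
\end{proof}

\begin{theorem}\label{lower}
Let $\mu:=\non(\SN)$ and $\lambda:=\cf(\mu)$. If $\lambda\leqT\omega^\omega$, then $\lambda^\lambda\leqT\SN$ and $\mu<\cof(\SN)$. In particular, $\dd_\lambda\leq\cof(\SN)$.
\end{theorem}
\begin{proof}
Let $\la g_\zeta:\zeta<\lambda\ra$ witness $\lambda\leqT\omega^\omega$. We first claim that if $Y_\zeta\subseteq P_{g_\zeta}$ and $|Y_\zeta|<\mu$ for all $\zeta<\lambda$, then $Y:=\bigcup_\zeta Y_\zeta\in\SN$.

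Given $f$, use basic open sets of lengths $f(2i)$, $i<\omega$, to form an open set $U\supseteq\Fin$. By Lemma~\ref{Pg}(b), $Y\smallsetminus U$ is contained in the union of fewer than $\lambda$ of the $Y_\zeta$. So it has size less than $\mu$, and it can be covered using the lengths $f(2i+1)$. This proves the claim.

Fix an increasing sequence $\la\mu_i:i<\lambda\ra$ cofinal in $\mu$, and sets $\{x_{\zeta,\alpha}:\alpha<\mu\}\subseteq P_{g_\zeta}$ that are not in $\SN$. For $u\in\lambda^\lambda$ and $X\in\SN$, put
\begin{align*}
\Psi_-(u)&:=\{x_{\zeta,\alpha}:\zeta<\lambda,\ \alpha<\mu_{u(\zeta)}\},\\
\Psi_+(X)(\zeta)&:=\min\{i<\lambda:\exists\alpha<\mu_i\ \ x_{\zeta,\alpha}\notin X\}.
\end{align*}
By the claim, $\Psi_-(u)\in\SN$. Clearly $\Psi_-(u)\subseteq X$ implies $u\leq\Psi_+(X)$.

Finally, let $\{X_\alpha:\alpha<\mu\}\subseteq\SN$. Form $Y_\zeta$ by choosing one point of $P_{g_\zeta}\smallsetminus X_\alpha$ for each $\alpha<\mu_\zeta$. Then $\bigcup_\zeta Y_\zeta$ is in $\SN$ and is contained in no $X_\alpha$.
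\end{proof}

The following relates this theorem to the principle of Cardona and Mej\'ia.

\begin{prop}\label{DS}
$\DS(\dd)$ holds. Moreover, $\DS(\delta)$ implies $\cf(\delta)\leqT\omega^\omega$.
\end{prop}
\begin{proof}
Let $\la h_\alpha:\alpha<\dd\ra$ be dominating. We recursively choose increasing functions $f_\alpha\geq h_\alpha$ and $G_\delta$ sets $A_\alpha\in\Ic_{f_\alpha}$ containing $\Fin$. At step $\alpha<\dd$, some $g$ is bounded by none of the $g_{A_\xi}$ with $\xi<\alpha$. Then $P_g\subseteq\bigcap_{\xi<\alpha}A_\xi$ by Lemma~\ref{Pg}(b). Since $P_g\notin\SN$, there is an increasing $f_\alpha\geq h_\alpha$ with $P_g\notin\Ic_{f_\alpha}$. A suitable $A_\alpha$ exists because $\Fin\in\Ic_{f_\alpha}$.

Now let $\la f_\alpha,A_\alpha:\alpha<\delta\ra$ witness $\DS(\delta)$. As observed in~\cite{CM}, no $\la f_\xi:\xi<\alpha\ra$ with $\alpha<\delta$ is dominating, since otherwise $\bigcap_{\xi<\alpha}A_\xi\in\SN$. Hence $\delta$ is a limit ordinal. Take an increasing cofinal sequence $\la\alpha_\zeta:\zeta<\cf(\delta)\ra$ in $\delta$, and choose $g_\zeta$ bounded by no $f_\xi$ with $\xi<\alpha_\zeta$. These functions witness $\cf(\delta)\leqT\omega^\omega$.
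\end{proof}

We can now prove Theorem~\ref{A}.

\begin{theorem}\label{main}
Let $\kappa$ be uncountable and regular. Then $\Bb_\kappa$ preserves $\bb$ and $\dd$, and forces $\add(\SN)=\cov(\SN)=\non(\SN)=\kappa$. If $\kappa\nleqT\omega^\omega$, it forces $\SN\eqT\kappa$, so $\cof(\SN)=\kappa$. Otherwise it forces $\kappa^\kappa\leqT\SN$.
\end{theorem}
\begin{proof}
The forcing is ccc and $\omega^\omega$-bounding. So each name for a member of $\omega^\omega$ is forced to be $\leq^*$-below a single ground model function. It follows that $\bb$, $\dd$ and the truth value of $\kappa\leqT\omega^\omega$ are preserved. Work in the extension, with $\la R_\xi:\xi<\kappa\ra$ from Theorem~\ref{filtration}.

Null-additive sets have strong measure zero, so $\cov(\SN)\leq\kappa$.

To see that $\add(\SN)\geq\kappa$, let $X_i\in\SN$ for $i<\theta$, where $\theta<\kappa$. Given an increasing $g$, take $f$ from Lemma~\ref{merge} and choose $y^i$ with $X_i\subseteq[y^i,f]$. All the $y^i$ lie in a single $R_\xi$. Hence $\bigcup_iX_i\subseteq[\sigma]_\infty$ for some $\sigma$ whose lengths are at least $g$.

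To see that $\non(\SN)\leq\kappa$, take $f$ from Lemma~\ref{merge} for $g(i)=i$. Each set $\bigcup_{y\in R_\xi}[y,f]$ is null, so we can choose a point $x_\xi$ outside it. No $[y,f]$ contains $\{x_\xi:\xi<\kappa\}$, so this set is not in $\SN$. Thus the three cardinals equal $\kappa$.

If $\kappa\leqT\omega^\omega$, apply Theorem~\ref{lower}. Assume $\kappa\nleqT\omega^\omega$. Suppose $X\in\SN$ is contained in no $R_\xi^*$, and choose $f_\xi$ as in the proof of Theorem~\ref{upper}. Some $f$ bounds $f_\xi$ for $\kappa$ many $\xi$. Take $y$ with $X\subseteq[y,f]$. Since the $R_\xi$ increase, there is $\xi$ with $y\in R_\xi$ and $f_\xi\leq^*f$. Then $X\subseteq[y,f_\xi]$, a contradiction.

So $\la R_\xi^*:\xi<\kappa\ra$ is an increasing cofinal sequence in $\SN$. As $\SN$ has no largest member, $\SN\eqT\kappa$.
\end{proof}

In particular, for any uncountable regular $\kappa<\theta$, forcing with $\Bb_\kappa$ over a model of $\bb=\theta$ gives
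\[\add(\SN)=\cof(\SN)=\kappa<\theta=\bb\leq\dd\leq\supcof\leq\cof(\Nul).\]
Having $\bb>\aleph_1$ is necessary for $\cof(\SN)=\aleph_1$, by Theorem~\ref{lower}.

\section{FS iterations and the uniformity of the null ideal}\label{sec:FS}

To prove Theorem~\ref{D}, we localize all reals on very sparse scales. These scales are enough to control $\SN$, while the gaps between them keep $\non(\Nul)$ large. The preservation argument follows the method of Judah and Shelah~\cite{JS} and Brendle~\cite{Bre}, with a linkedness computation of the kind used by Osuga and Kamo~\cite{OK}.

\begin{theorem}\label{nonN}
Assume $2^{\aleph_1}=\aleph_2$ and let $\lambda>\aleph_2$ be regular. Then some ccc poset forces $\dd=\aleph_1$, $\cof(\SN)=\aleph_2$ and $\non(\Nul)\geq\lambda$.
\end{theorem}
\begin{proof}
In this proof $4^n$ denotes an integer, viewed as the set of its predecessors. Let $V_0$ be obtained from $V$ by adding Cohen reals $r_i\in\prod_n[4^n]^{\leq2^n}$ for $i<\lambda$. Each set
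\[N_i:=\Big\{x\in\prod_n4^n:\exists^\infty n\ \ x(n)\in r_i(n)\Big\}\]
is null for the product of the uniform measures.

A \emph{slalom} is a sequence of sets $\varphi(n)\subseteq4^n$ such that, for some $m$, $|\varphi(n)|\leq(n+1)^m$ for all $n$. Say that $r_i$ \emph{absorbs $\varphi$ on $A\subseteq\omega$} if $\varphi(n)\subseteq r_i(n)$ for infinitely many $n\in A$.

\smallskip
\emph{The iteration.}
In $V$, fix an unbounded set $E\subseteq\omega_1$ with $0\in E$, and a map $\rho\colon\omega_1\smallsetminus E\to E$ with $\rho(\xi)<\xi$ that takes each value in $E$ unboundedly often. Over $V_0$ we define a finite support iteration of length $\omega_1$, with intermediate models $V_\xi$. Each stage $\eta\in E$ adds an infinite set $A_\eta\subseteq\omega$. In $V_\xi$, let $\Fc_\xi$ be the filter generated by the cofinite sets and the $A_\eta$ with $\eta\in E\cap\xi$. It is countably generated.

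At $\eta\in E$ we use Laver forcing with the filter $\Fc_\eta$. A condition is a tree of strictly increasing sequences of positive integers, with a stem, in which each node extending the stem has its set of successors in $\Fc_\eta$. Finitely many conditions with the same stem have a common extension. Let $\la a_j:j<\omega\ra$ be the generic sequence and let $A_\eta$ be its range. Then $A_\eta$ is almost contained in each member of $\Fc_\eta$, and
\begin{equation}\label{sparse}
\text{for each $g\in\omega^\omega\cap V_\eta$, we have $a_{j+1}\geq g(a_j)$ for almost all $j$.}
\end{equation}
Define
\[h_\eta(j):=a_j\cdot2^{4^{a_j}},\qquad l_\eta(j):=\max\{l:2^{l\cdot h_\eta(j)}\leq a_{j+1}/a_j\}.\]

At $\xi\notin E$, with $\eta:=\rho(\xi)$, the conditions are pairs $(s,Y)$. Here $s$ is a finite sequence, each $s(j)$ is an $h_\eta(j)$-tuple of binary strings of length $l_\eta(j)$, and $Y\subseteq2^\omega$ has size at most $h_\eta(|s|)$. Put $(s',Y')\leq(s,Y)$ if $s'\supseteq s$, $Y'\supseteq Y$, and $y_j\rs l_\eta(j)$ occurs in $s'(j)$ whenever $y\in Y$ and $|s|\leq j<|s'|$. This poset is $\sigma$-linked. It adds a sequence $S_\xi$ such that, for each $y\in2^\omega\cap V_\xi$, the string $y_j\rs l_\eta(j)$ occurs in $S_\xi(j)$ for almost all $j$.

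The whole forcing is ccc, and every real of $V_{\omega_1}$ lies in some $V_\xi$ with $\xi<\omega_1$. By~\eqref{sparse}, $\dd=\aleph_1$ in $V_{\omega_1}$.

\smallskip
\emph{The value of $\cof(\SN)$.}
For $\xi\notin E$ and $\eta=\rho(\xi)$, let
\[Z_\xi:=\{x\in2^\omega:\exists^\infty j\ \ x\rs l_\eta(j)\text{ occurs in }S_\xi(j)\}.\]
Then $[y,l_\eta]\subseteq Z_\xi$ for all $y\in2^\omega\cap V_\xi$. For $v\colon E\to\omega_1$, let $Z^v:=\bigcap_{\eta\in E}Z_{\xi(\eta)}$, where $\xi(\eta)$ is the least $\xi\geq v(\eta)$ with $\rho(\xi)=\eta$.

We check that $Z^v\in\SN$. Given an increasing $g$, pick $\eta\in E$ with $g\in V_\eta$. Note that $\sum_{i\leq j}h_\eta(i)\leq a_jh_\eta(j)$, which is a fixed function of $a_j$. So~\eqref{sparse} gives $l_\eta(j)\geq g(\sum_{i\leq j}h_\eta(i))$ for almost all $j$. Listing the entries of $S_{\xi(\eta)}$ in order, we get $\sigma$ with $Z^v\subseteq[\sigma]_\infty$ and $|\sigma(i)|\geq g(i)$ for almost all $i$.

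Now let $X\in\SN$. For each $\eta\in E$, choose $y^\eta$ with $X\subseteq[y^\eta,l_\eta]$. By the ccc there is $v\in V$ with $y^\eta\in V_{v(\eta)}$ for all $\eta$. Then $X\subseteq Z^v$. There are only $\aleph_2$ functions $v$ in $V$, so $\cof(\SN)\leq\aleph_2$. Equality follows from $\bb=\aleph_1$ and Theorem~\ref{lower}.

\smallskip
\emph{The value of $\non(\Nul)$.}
We prove the following by induction on $\xi<\omega_1$.
\begin{quote}
$(\dagger)_\xi$\quad In $V_\xi$, for every slalom $\varphi$ and every $A\in\Fc_\xi$, all but countably many $r_i$ absorb $\varphi$ on $A$.
\end{quote}
This suffices. Indeed, it implies that each $x\in\prod_n4^n$ in $V_{\omega_1}$ belongs to all but countably many $N_i$. So every set of size less than $\lambda$ is contained in some $N_i$.

The statement $(\dagger)_0$ holds by Cohen genericity. In the inductive steps we consider a name $\dot\varphi$ for a slalom. Treating the countably many possible exponents separately, we may assume that $|\dot\varphi(n)|\leq(n+1)^m$ is forced for a fixed $m$.

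\emph{From $\xi$ to $\xi+1$, when $\xi\in E$.}
It suffices to treat $A=A_\xi$. Work in $V_\xi$. Let $s^\frown n$ be a possible stem. There are finitely many possible values of $\dot\varphi(n)$, and the conditions with this stem are centered. So there is a possible value $\psi_s(n)$ such that no condition with stem $s^\frown n$ forces $\dot\varphi(n)\neq\psi_s(n)$. For other $n$, put $\psi_s(n):=\emptyset$.

By $(\dagger)_\xi$ and countable generation of $\Fc_\xi$, all but countably many $r_i$ absorb every $\psi_s$ on every member of $\Fc_\xi$. Fix such an $i$ and a condition with stem $s$. In this condition, $s$ has arbitrarily large successors $n$ with $\psi_s(n)\subseteq r_i(n)$. For each of them, some extension forces $n\in A_\xi$ and $\dot\varphi(n)=\psi_s(n)$. So $r_i$ is forced to absorb $\dot\varphi$ on $A_\xi$.

\emph{From $\xi$ to $\xi+1$, when $\xi\notin E$.}
Let $\eta:=\rho(\xi)$ and let $\la a_j:j<\omega\ra$ enumerate $A_\eta$. We may assume that $A\in\Fc_\xi$ and $A\subseteq A_\eta$. Work in $V_\xi$ and let $n=a_j$. The number of possible first coordinates $t$ of length $j$ is
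\[\prod_{i<j}2^{l_\eta(i)h_\eta(i)}\leq a_j/a_0\leq n.\]
For each such $t$, any $2^{4^n}$ conditions $(t,Y)$ with $|Y|\leq n$ have a common extension, by the definition of $h_\eta(j)$. There are at most $2^{4^n}$ possible values of $\dot\varphi(n)$. So there is a possible value $\psi_t$ such that none of these conditions forces $\dot\varphi(n)\neq\psi_t$.

Put $\psi(n):=\bigcup_t\psi_t$, and $\psi(n):=\emptyset$ for $n\notin A_\eta$. Then $\psi$ is a slalom with exponent $m+1$. For all large $n=a_j$, a given condition $(s,Y)$ extends to some $(t,Y)$ with $|t|=j$ and $|Y|\leq n$. Hence it extends to a condition forcing $\dot\varphi(n)\subseteq\psi(n)$. So every $r_i$ that absorbs $\psi$ on $A$ is forced to absorb $\dot\varphi$ on $A$.

\emph{Limit $\xi<\omega_1$.}
Shrinking $A$, we may assume that $A\in\Fc_{\zeta_0}$ for some $\zeta_0<\xi$. For each $\zeta\in[\zeta_0,\xi)$, choose in $V_\zeta$ a decreasing sequence in the quotient forcing that decides all values of $\dot\varphi$. This gives a slalom $\varphi_\zeta\in V_\zeta$.

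Suppose that, in $V_\xi$, $r_i$ does not absorb $\varphi$ on $A$. Then for some $n_0$, a condition in the generic filter forces $\dot\varphi(n)\not\subseteq r_i(n)$ for all $n\in A\smallsetminus n_0$. Its support is contained in some $\zeta\in[\zeta_0,\xi)$. So the quotient forcing over $V_\zeta$ forces the same statement outright, and $r_i$ does not absorb $\varphi_\zeta$ on $A$. By the statements $(\dagger)_\zeta$, there are only countably many such $i$.
\end{proof}

\section{Open questions}\label{sec:Q}

Theorems~\ref{A} and~\ref{D} exclude all five proposed lower bounds, but they do so in two different models. We do not know the value of $\non(\Nul)$ in the extension by $\Bb_{\omega_1}$ when $\add(\Nul)>\aleph_1$ in the ground model.

\begin{question}\label{Q1}
Is it consistent that $\cof(\SN)=\aleph_1<\non(\Nul)$?
\end{question}

\begin{question}\label{Q2}
Does $\Bb_{\omega_1}$ add a random real over the ground model?
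\end{question}

A negative answer to Question~\ref{Q2} over a model of $\add(\Nul)>\aleph_1$ would answer Question~\ref{Q1} positively. Indeed, by the ccc, any $\aleph_1$ reals of the extension would then be covered by $\aleph_1$ ground model null sets, and hence by a single one.

\end{document}
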